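\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[allcolors=blue,colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Sk}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\ev}{\mathrm{ev}}

\title[Skein module of a non-Haken $3$-manifold]{Kauffman Bracket Skein Module of a Non-Haken $3$-Manifold: Finite Generation after Cyclotomic Completion}
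\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Detcherry, Kalfagianni, and Sikora conjectured that the Kauffman bracket skein module of a closed $3$-manifold without essential surfaces is finitely generated over $\Z[A^{\pm1}]$. We prove this after cyclotomic completion, for every such manifold. More precisely, one finite set of links generates the skein module modulo every product of cyclotomic polynomials, and hence at all roots of unity and in all characteristics. The theorem extends to manifolds with boundary, with the skein algebra of the boundary as the ring of coefficients. We do not prove the uncompleted conjecture, but we show that it holds for every non-Haken manifold that satisfies March\'e's decomposition conjecture.
\end{abstract}

\maketitle

\section{Introduction}

The Kauffman bracket skein module, due to Przytycki \cite{Prz1} and Turaev \cite{Tur}, extends the Jones polynomial from links in $S^3$ to links in any oriented $3$-manifold. A basic problem of the subject is to relate its algebraic structure over the ring of Laurent polynomials to the surfaces that the manifold contains.

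Let $M$ be an oriented $3$-manifold and let $\Lambda$ be a commutative ring with a chosen unit $A$. The {\bf Kauffman bracket skein module} $\Sk(M;\Lambda,A)$ is the $\Lambda$-module generated by the isotopy classes of unoriented framed links in $M$, the empty link $\varnothing$ included, subject to the local relations
\[
L_+=AL_0+A^{-1}L_\infty,\qquad L\sqcup\bigcirc=-(A^2+A^{-2})L.
\]
Here $L_0$ and $L_\infty$ are the two smoothings of a crossing of $L_+$. Throughout, $R=\Z[A^{\pm1}]$ and $\Sk(M)=\Sk(M;R,A)$. We write $\Phi_n$ for the $n$th cyclotomic polynomial, and call a finite product of such polynomials, with repetitions allowed, a {\bf cyclotomic product}.

Away from roots of unity there are general theorems. Przytycki \cite{Prz3} proved that the skein module of a connected sum is the tensor product of those of the summands once all $A^k-1$ are inverted. Gunningham, Jordan, and Safronov \cite{GJS} proved Witten's conjecture that $\Sk(M;\Q(A),A)$ is finite dimensional when $M$ is closed. Other proofs followed \cite{BD,JR}, and Belletti \cite{Bel} has treated every complex $A$ that is not a root of unity.

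Over $R$ the picture is different. Sliding a link across a sphere gives relations with leading coefficients $A^{2k+4}-1$, which cannot be used to remove intersections with the sphere. Bakshi and Przytycki \cite{BP} showed that, already for a connected sum of two handlebodies, there are more sliding relations than had been predicted in \cite{Prz3}. The case of two solid tori was settled in \cite{BLP}. Skein modules of closed manifolds, such as $S^1\times S^2$, need not be finitely generated over $R$, and essential surfaces are expected to be the only cause.

We call a compact, connected, two-sided, properly embedded surface {\bf essential} if it is $\pi_1$-injective and is neither boundary parallel nor a sphere bounding a ball. A closed manifold is {\bf non-Haken} if it contains no essential surface. In particular, it is irreducible.

\begin{conjecture}[{\cite{DKS1}, \cite[Conjecture 1.1]{DKS2}}]\label{conj:DKS}
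If $M$ is a closed, oriented, non-Haken $3$-manifold, then $\Sk(M)$ is finitely generated over $\Z[A^{\pm1}]$.
\end{conjecture}

The conjecture has been verified for particular families, among them lens spaces \cite{HP}, Seifert manifolds \cite{DKS2}, and Dehn fillings of the figure-eight knot \cite{DKS1}. For a general manifold it is known that the skein module at one fixed root of unity is finite over the classical skein module, which acts by Chebyshev threading (see \cite[Theorem 3.1]{Wang}). The generators obtained in that way grow with the order of the root. Information of this kind does not control all roots at once. For example, the module $\bigoplus_n R/(\Phi_n)$ has dimension one at each complex root of unity, yet no finite subset spans it at all of them.

In this paper we find generators that do not depend on the root of unity.

\begin{theorem}\label{thm:intro}
Every closed, oriented, non-Haken $3$-manifold $M$ contains a finite set of framed links that generates $\Sk(M)/f\Sk(M)$ for every cyclotomic product $f$. Consequently, the cyclotomic completion
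\[
\varprojlim_n\ \Sk(M)\big/(1-A)(1-A^2)\cdots(1-A^n)\,\Sk(M)
\]
is a finitely generated module over the Habiro ring.
\end{theorem}

No hypothesis is made on the character scheme, which may be non-reduced, and there are no exceptional roots of unity or primes. Theorem \ref{thm:main} gives the general statement. It applies, for instance, to every knot exterior without closed essential surfaces, over the skein algebra of the boundary torus.

Theorem \ref{thm:intro} falls short of Conjecture \ref{conj:DKS}, because completion does not see a quotient of $\Sk(M)$ on which every $\Phi_n$ acts surjectively. We show that such a quotient is the only remaining obstruction. In particular, Conjecture \ref{conj:DKS} holds for a non-Haken $M$ as soon as $\Sk(M)$ is a direct sum of finitely generated modules, as March\'e's conjecture \cite{DW} predicts.

The proof has two parts. In Section \ref{sec:sliding} we show that, at each root of unity, every curve on a Heegaard surface satisfies a monic relation that comes from handle slides. This is a skein version of the arguments of Bass \cite{Bass} and Culler--Shalen \cite{CS}, transported by the Chebyshev homomorphism of Bonahon--Wong \cite{BW} and L\^e \cite{Le}. The degrees of these relations grow with the order of the root. In Section \ref{sec:main} we remove this dependence by means of local cohomology. That step is modelled on the regularity bounds of Gruson, Lazarsfeld, and Peskine \cite{GLP} and on Hochster's work on normal monoids \cite{Hoc}.

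\section{Preliminaries}

For a compact oriented surface $F$, we write $\Sk(F)$ for the skein module of $F\times I$, which is an algebra under stacking. A {\bf multicurve} is a possibly empty union of disjoint, non-contractible simple closed curves in $F$.

\begin{theorem}\cite{Prz1,Prz2}\label{thm:basic}
\begin{enumerate}
\item $\Sk(M;\Lambda,A)=\Sk(M)\otimes_R\Lambda$.
\item The isotopy classes of multicurves form an $R$-basis of $\Sk(F)$, and $\Sk(F\sqcup F')=\Sk(F)\otimes_R\Sk(F')$.
\item If $M'$ is obtained from $M$ by attaching $2$- and $3$-handles, then $\Sk(M)\to\Sk(M')$ is onto. Its kernel is spanned by the differences $L-L'$, where $L$ is a framed link and $L'$ results from sliding $L$ over a $2$-handle.
\end{enumerate}
\end{theorem}

The algebra $\Sk(F)$ is graded by $H_1(F;\Z/2)$. Its part of degree zero is called {\bf even} and is denoted by $\Sk^{\ev}(F)$.

Call $F$ {\bf triangulable} if each component has non-empty boundary and negative Euler characteristic. Such a surface has an ideal triangulation, that is, a set $E$ of disjoint proper arcs that cut it into hexagons. Each hexagon has three sides $e,e',e''$ on the arcs, and gives three {\bf corner functionals} $\lambda(c)=\frac12(c_e+c_{e'}-c_{e''})$ on $\Z^E$. Put
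\[
\mathbb L=\{c\in\Z^E:\lambda(c)\in\Z\text{ for all }\lambda\},\qquad
\Gamma=\{c\in\mathbb L:\lambda(c)\ge0\text{ for all }\lambda\}.
\]
Geometric intersection numbers with the arcs identify the isotopy classes of multicurves with the monoid $\Gamma$. The even multicurves correspond to $\Gamma\cap2\Z^E$. Both monoids are finitely generated, by Gordan's lemma. We write $[c]$ for the multicurve with coordinates $c$, set $|c|=\sum_e c_e$, and let $\Sk(F)_d$ be the span of the $[c]$ with $|c|\le d$.

The next lemma is known \cite{AF,PS2}. We recall the proof.

\begin{lemma}\label{lem:filtration}
Let $F$ be triangulable.
\begin{enumerate}
\item A framed link that meets the discs $e\times I$, $e\in E$, in at most $d$ points lies in $\Sk(F)_d$.
\item $[c][c']\equiv A^k[c+c']$ modulo $\Sk(F)_{|c|+|c'|-1}$, for an integer $k$ depending on $c$ and $c'$.
\item $\Sk(F)$ is left Noetherian, and $\Sk^{\ev}(F)$ is a finitely generated $R$-algebra.
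\end{enumerate}
\end{lemma}

\begin{proof}
For (1), resolve the crossings of a diagram and remove trivial circles and bigons with the arcs. None of these steps increases the number of intersections.

For (2), draw the two multicurves disjointly inside the hexagons, so that all crossings lie in braids in narrow strips along the arcs. One state keeps all strands running across the strips, and it contributes $A^k[c+c']$. Every other state has a strand that turns back in some strip, so (1) applies to it with a smaller $d$.

By (2), the associated graded algebras of $\Sk(F)$ and $\Sk^{\ev}(F)$ are generated by finitely many elements that commute up to powers of $A$. This gives (3).
\end{proof}

Let $F$ be triangulable and non-empty. Choose generators $\alpha_1,\dots,\alpha_m$ of $\Gamma$. Replacing them by their components, we may assume that they are simple closed curves, and we use the same symbol for a curve and its coordinates. For $J\subset\{1,\dots,m\}$ put
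\begin{equation}\label{eq:GammaJ}
\Gamma_J=\{c\in\mathbb L:\lambda(c)\ge0\text{ whenever }\lambda(\alpha_j)=0\text{ for all }j\in J\}.
\end{equation}
For any choice of positive integers $n_j$, the set $\Gamma_J$ consists of those $c\in\mathbb L$ for which $c+k\sum_{j\in J}n_j\alpha_j\in\Gamma$ when $k$ is large.

For $c\in\mathbb L$, let $C(c)$ be the following cochain complex. In degree $k$ it is the free abelian group on the sets $J$ with $|J|=k$ and $c\in\Gamma_J$. Its differential is $J\mapsto\sum_{j\notin J}\pm(J\cup\{j\})$, with the usual signs.

\begin{lemma}[cf.\ \cite{Hoc}]\label{lem:toric}
If $|c|>0$, then $C(c)$ is exact.
\end{lemma}

\begin{proof}
Grade the monoid ring $\Z[\Gamma]$ by $|c|$. The monomials $\alpha_j$ generate its ideal of elements of positive degree, and the \v Cech complex on these monomials is $\bigoplus_{c\in\mathbb L}C(c)$. The local cohomology of a positively graded Noetherian ring with respect to this ideal vanishes in all sufficiently large degrees \cite[\S16.1]{BS}. Hence $C(kc)$ is exact for large $k$. By \eqref{eq:GammaJ}, $C(kc)=C(c)$ for all $k\ge1$.
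\end{proof}

Let $T_r$ be the Chebyshev polynomial defined by $T_r(x+x^{-1})=x^r+x^{-r}$. To {\bf thread} a polynomial along a framed knot is to replace each power $x^k$ by $k$ parallel copies of the knot.

\begin{theorem}[\cite{BW,Le}; see also \cite{FKL}]\label{thm:frobenius}
Let $\zeta\in\C$ be a root of unity, let $r$ be the order of $\zeta^4$, and let $\varepsilon=\zeta^{r^2}$, so that $\varepsilon^4=1$ and $\zeta^{2r}=\pm1$. Threading $T_r$ along every component of a framed link defines an algebra homomorphism
\[
\Fr:\Sk(F;\C,\varepsilon)\longrightarrow\Sk(F;\C,\zeta).
\]
If the framed links $L$ and $L'$ have mod $2$ intersection number $i$ in $F$, then $\Fr(L)L'=\zeta^{2ri}L'\Fr(L)$.
\end{theorem}

By Theorem \ref{thm:basic}(2), the same statements hold with $\Z[\zeta]$ in place of $\C$. Note that $\Fr$ sends even elements to central elements. If $4$ does not divide the order of $\zeta$, then $\varepsilon=\pm1$ and $\zeta^{2r}=1$, so the whole image of $\Fr$ is central.

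The last ingredient produces essential surfaces.

\begin{theorem}\cite{Par,Ser,CS}\label{thm:trees}
Let $M$ be a compact, connected, oriented $3$-manifold and $P\subset\partial M$ a compact subsurface. Let $\ell:\pi_1(M)\to2\Z_{\ge0}$ be invariant under conjugation and inversion, with $\ell(1)=0$. Suppose that for all $g,h\in\pi_1(M)$:
\begin{enumerate}
\item either $\ell(gh)=\ell(gh^{-1})$, or $\max\{\ell(gh),\ell(gh^{-1})\}\le\ell(g)+\ell(h)$;
\item if $\ell(g)>0$ and $\ell(h)>0$, then either $\ell(gh)=\ell(gh^{-1})>\ell(g)+\ell(h)$, or $\max\{\ell(gh),\ell(gh^{-1})\}=\ell(g)+\ell(h)$.
\end{enumerate}
If $\ell$ vanishes on all loops in $P$ but not identically, then $M$ contains an essential surface disjoint from $P$.
\end{theorem}

Indeed, by Parry's theorem \cite{Par}, $\ell$ is the translation length function of an action on a simplicial tree. We subdivide the tree to remove inversions. There is no global fixed point, since $\ell\neq0$. The group of each component of $P$ is finitely generated and consists of elliptic elements, so it fixes a vertex \cite[I.6.5]{Ser}. The surface is then given by \cite[Proposition 2.3.1]{CS}.

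\section{Handle Sliding Relations at Roots of Unity}\label{sec:sliding}

Fix a compact, connected, oriented $3$-manifold $M$ and a compact, possibly empty, subsurface $P\subset\partial M$. The algebra $\Sk(P)$ acts on $\Sk(M)$ through a collar. Choose a Heegaard splitting $M=H\cup_\Sigma C$. Here $H=F_0\times I$, where $F_0$ is a disc with at least two holes, and $C$ is obtained from $\Sigma\times I$ by attaching $2$- and $3$-handles.

Let $\Sigma^\circ$ be $\Sigma$ with one open disc removed, away from the face $F_0=F_0\times\{0\}$ of $H$. Remove finitely many open discs from $P$ to obtain a triangulable surface $P^\circ$. Since $\Sk(P^\circ)\to\Sk(P)$ is onto, generating $\Sk(M)$ over one of these algebras is the same as generating it over the other. Put
\[
\cA=\Sk(\Sigma^\circ),\qquad \cB=\Sk(P^\circ),\qquad \cD=\cA\otimes_R\cB=\Sk(\Sigma^\circ\sqcup P^\circ).
\]

Orient the collars so that $V=\Sk(H)=\Sk(F_0)$ is a right $\cA$-module and $U=\Sk(C)$ is a left $\cD$-module. Then $W=V\otimes_R\cB$ is a right $\cD$-module. A curve in $F_0$ acts on $V$ by multiplication in $\Sk(F_0)$. By general position, any embedded graph in $H$ or in $C$ can be isotoped into the collar $\Sigma^\circ\times I$. Hence $W$ and $U$ are cyclic $\cD$-modules, generated by $\varnothing\otimes1$ and $\varnothing$. Taking unions of links gives a surjection
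\begin{equation}\label{eq:gluing}
W\otimes_{\cD}U=V\otimes_{\cA}U\longrightarrow\Sk(M),\qquad (x\otimes b)\otimes\varnothing\longmapsto b\cdot x.
\end{equation}

Fix a root of unity $\zeta$, with $r$ and $\varepsilon$ as in Theorem \ref{thm:frobenius}. A subscript $\zeta$ means tensoring over $R$ with $\Z[\zeta]$, where $A\mapsto\zeta$. Let $I_H$ and $I_C$ be the ideals of the centre of $\cD_\zeta$ that annihilate $W_\zeta$ and $U_\zeta$, respectively. A central element lies in one of them as soon as it kills the corresponding cyclic generator.

Threading commutes with isotopy of framed links. So if $L$ and $L'$ are framed links in $(\Sigma^\circ\sqcup P^\circ)\times I$ with $\Fr(L)$ and $\Fr(L')$ central, then
\begin{equation}\label{eq:slides}
\Fr(L)-\Fr(L')\in
\begin{cases}
I_H&\text{if $L,L'\subset\Sigma^\circ\times I$ are isotopic in $H$,}\\
I_C&\text{if $L$ and $L'$ are isotopic in $C$.}
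\end{cases}
\end{equation}

\begin{definition}
Let $\Lambda$ be $\Z[\zeta]$ or $\C$, and let $\alpha\subset F_0$ be a simple closed curve. A {\bf monic relation} for $\alpha$ over $\Lambda$ is an element $z\in\Lambda I_H+\Lambda I_C$ of $\cD_\zeta\otimes_{\Z[\zeta]}\Lambda$ that has the form
\[
z=\alpha^n\otimes1+\sum_{k<n}\alpha^k\otimes b_k,\qquad n\ge1,\quad b_k\in\cB_\zeta\otimes_{\Z[\zeta]}\Lambda.
\]
\end{definition}

A monic relation is in particular central. For closed $M$, we write $X(M)$ for the set of characters of representations $\pi_1(M)\to SL_2(\C)$.

\begin{proposition}\label{prop:monic}
Let $\alpha\subset F_0$ be a simple closed curve.
\begin{enumerate}
\item If no essential surface in $M$ is disjoint from $P$, then $\alpha$ has a monic relation over $\Z[\zeta]$, for every root of unity $\zeta$.
\item If $M$ is closed, $X(M)$ is finite, and $4$ does not divide the order of $\zeta$, then $\alpha$ has a monic relation over $\C$.
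\end{enumerate}
\end{proposition}

\begin{proof}
We begin with part (1). Let $\cT=\Sk(\Sigma^\circ\sqcup P^\circ;\Z[\zeta],\varepsilon)$. Since $\varepsilon^4=1$, a crossing change multiplies a link by $\varepsilon^2=\pm1$ in $\cT$. It follows that homotopic framed knots agree in $\cT$ up to a unit of $\Z[\zeta]$, and that a link is the product of its components up to sign. It also follows that homogeneous elements commute up to sign and that the even part $\cT^{\ev}$ is commutative.

For a framed knot $\gamma$, let $\gamma^{(2)}=\pm\gamma^2\in\cT^{\ev}$ be the link made of two parallel copies of $\gamma$. Let $\mathcal J\subset\cT^{\ev}$ be the ideal generated by all differences $\gamma^{(2)}-\gamma'^{(2)}$, where the framed knots $\gamma,\gamma'\subset(\Sigma^\circ\sqcup P^\circ)\times I$ either lie in $\Sigma^\circ\times I$ and are isotopic in $H$, or are isotopic in $C$. By \eqref{eq:slides}, $\Fr(\mathcal J)\subset I_H+I_C$.

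Let $Q=\cT^{\ev}/\mathcal J$, and let $Q_0\subset Q$ be the image of $\Sk^{\ev}(P^\circ;\Z[\zeta],\varepsilon)$. It suffices to show that $\alpha^2$ is integral over $Q_0$. Indeed, there is then a monic polynomial $p$ of positive degree, with coefficients in $\Sk^{\ev}(P^\circ;\Z[\zeta],\varepsilon)$, such that $p(\alpha^2)\in\mathcal J$. Since $\Fr(\alpha^2)=T_r(\alpha)^2$, the element $\Fr(p(\alpha^2))$ is a monic relation. So suppose that $\alpha^2$ is not integral over $Q_0$.

\medskip\noindent{\it Step 1: a valuation.}
By Lemma \ref{lem:filtration}(3), $Q$ and $Q_0$ are finitely generated $\Z$-algebras. An element that is integral modulo each of the finitely many minimal primes of $Q$ is integral. Hence there is a minimal prime $\mathfrak p$ modulo which $\alpha^2$ is not integral. Let $\mathbb F$ be the fraction field of $Q/\mathfrak p$, and let $\chi:\cT^{\ev}\to\mathbb F$ be the natural map. We write $\chi(Q_0)$ for the image of $Q_0$ in $\mathbb F$.

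The element $y=\chi(\alpha^2)^{-1}$ is not a unit of the Noetherian domain $\chi(Q_0)[y]$. Localise this domain at a maximal ideal that contains $y$. The resulting local ring is dominated by a discrete valuation ring of $\mathbb F$ \cite[Tag 00PH]{Stacks}. Thus there is a valuation $v:\mathbb F\to\Z\cup\{\infty\}$ with
\[
v\ge0\ \text{ on }\chi(Q_0),\qquad v(\chi(\alpha^2))<0.
\]

For a homogeneous element $x\in\cT$, define $\nu(x)=-v(\chi(x^2))\in\Z\cup\{-\infty\}$. Units of $\Z[\zeta]$ have $\nu=0$. Since $(xx')^2=\pm x^2x'^2$, we have $\nu(xx')=\nu(x)+\nu(x')$. If $x$ and $x'$ have the same degree, then $xx'$ and $x'x$ are even, and the same identity shows that $-v\chi$ takes the value $\frac12(\nu(x)+\nu(x'))$ on both. Expanding $(x+x')^2$ now gives
\begin{equation}\label{eq:ultra}
\nu(x+x')\le\max\{\nu(x),\nu(x')\}.
\end{equation}

\medskip\noindent{\it Step 2: a function on $\pi_1(M)$.}
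For $g\in\pi_1(\Sigma^\circ)$, let $t(g)$ be the value of $\nu$ on any framed knot in the free homotopy class of $g$. This function is invariant under conjugation and inversion, and $t(1)=\nu(\pm2)\le0$.

Given $g$ and $h$, represent them by the components of a link that has a crossing at the base point. The two smoothings of this crossing represent $gh$ and $gh^{-1}$. The skein relation and \eqref{eq:ultra} show that
\begin{equation}\label{eq:tropical}
\max\{t(g)+t(h),\ t(gh),\ t(gh^{-1})\}\quad\text{is attained at least twice.}
\end{equation}

Let $Y$ be $H$ or $C$. Given a framed knot in $Y$, isotope it into $\Sigma^\circ\times I$ and apply $\nu$. The result does not depend on the isotopy, because $\chi(\mathcal J)=0$. It does not depend on the framing. It is also unchanged by a crossing change in $Y$, since the knot can be pushed into $\Sigma^\circ\times I$ together with the arc along which the crossing is changed. Therefore $t(g)$ depends only on the image of $g$ in $\pi_1(Y)$.

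This holds for both choices of $Y$. By van Kampen's theorem, the kernel of the surjection $\pi_1(\Sigma^\circ)\to\pi_1(M)$ is the product of the kernels of the maps to $\pi_1(H)$ and $\pi_1(C)$. So $t$ descends to a function on $\pi_1(M)$, which still satisfies \eqref{eq:tropical}.

A loop in $P$ is represented by a framed knot $\delta\subset P^\circ\times I$, and $\delta$ is isotopic in $C$ to some $\gamma\subset\Sigma^\circ\times I$. Then $\nu(\gamma)=\nu(\delta)\le0$, because $\delta^2$ maps into $Q_0$. Thus $t\le0$ on loops in $P$, whereas $t(\alpha)>0$.

\medskip\noindent{\it Step 3: an essential surface.}
Put $\ell=2\max\{0,t\}$. We check the two conditions of Theorem \ref{thm:trees}.

If $\ell(gh)>\ell(gh^{-1})$, then $t(gh)>\max\{0,t(gh^{-1})\}$. By \eqref{eq:tropical} we get $t(gh)=t(g)+t(h)$, so $\ell(gh)\le\ell(g)+\ell(h)$. Together with the symmetric case, this is condition (1).

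If $t(g)>0$ and $t(h)>0$, then \eqref{eq:tropical} gives $\max\{t(gh),t(gh^{-1})\}\ge t(g)+t(h)$, and it gives $t(gh)=t(gh^{-1})$ when this inequality is strict. This is condition (2).

Hence $M$ contains an essential surface disjoint from $P$. This contradiction proves part (1).

\medskip
We turn to part (2), where $\varepsilon=\pm1$. The space $\Sk(M;\C,-1)$ is the coordinate ring of the character scheme \cite{PS1}, so it is finite dimensional. By \cite{Bar}, so is $\Sk(M;\C,1)$. Thus $p(\alpha)$ vanishes in $\Sk(M;\C,\varepsilon)$ for some monic complex polynomial $p$ of positive degree.

The manifold $M$ is obtained from $\Sigma^\circ\times I$ by attaching $2$- and $3$-handles. By Theorem \ref{thm:basic}, the element $p(\alpha)\in\Sk(\Sigma^\circ;\C,\varepsilon)$ is a linear combination of differences $L-L'$ of links that are isotopic in $H$ or in $C$. The whole image of $\Fr$ is central, so \eqref{eq:slides} shows that $\Fr(p(\alpha))=p(T_r(\alpha))$ is a monic relation.
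\end{proof}

\section{Generators Independent of the Root of Unity}\label{sec:main}

The degree of a relation from Proposition \ref{prop:monic} is a multiple of $r$. Used directly, these relations would only reduce a link to links whose size is proportional to $r$. We now show that their existence is enough to give a bound that does not involve their degrees.

\begin{theorem}\label{thm:main}
Let $M$ be a compact, connected, oriented $3$-manifold and let $P\subset\partial M$ be a compact, possibly empty, subsurface. There is a finite set $\cL$ of framed links in $M$ with the following properties, where $\cN\subset\Sk(M)$ is the $\Sk(P)$-submodule that $\cL$ generates.
\begin{enumerate}
\item If no essential surface in $M$ is disjoint from $P$, then
\[
\Sk(M)=\cN+f\,\Sk(M)\qquad\text{for every cyclotomic product }f.
\]
\item If $M$ is closed and $X(M)$ is finite, then $\cL$ spans $\Sk(M;\C,\zeta)$ for every root of unity $\zeta$ whose order is not divisible by $4$.
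\end{enumerate}
\end{theorem}

\begin{proof}
We keep the notation of Section \ref{sec:sliding}. Triangulate $F_0$, and let $\alpha_1,\dots,\alpha_m$ be simple closed curves that generate its monoid $\Gamma$.

\medskip\noindent{\it Step 1: the choice of $\cL$.}
This step takes place over $R$, before any root of unity is chosen. Filter $W$ by $W_s=\Sk(F_0)_s\otimes_R\cB$, for $s\in\Z$. A fixed link in the collar of $\Sigma$ meets the discs $e\times I$ of $H$ in finitely many points. By Lemma \ref{lem:filtration}(1), each element of $\cD$ therefore raises the filtration by a bounded amount.

The algebra $\cD$ is left Noetherian, so the cyclic module $U$ has a resolution
\[
\cdots\longrightarrow G_2\longrightarrow G_1\longrightarrow G_0=\cD\longrightarrow U\longrightarrow0,\qquad G_i=\cD^{\,k_i},
\]
in which $1\in G_0$ maps to $\varnothing$ and each $k_i$ is finite. Put $K=W\otimes_{\cD}G$. Then $K_i=W^{k_i}$, and the differentials are given by matrices over $\cD$. By \eqref{eq:gluing}, $H_0(K)=W\otimes_{\cD}U$ surjects onto $\Sk(M)$.

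Choose integers $0=a_0\le a_1\le a_2\le\cdots$ such that the entries of the matrix of $K_i\to K_{i-1}$ raise the filtration of $W$ by at most $a_i-a_{i-1}$. Define
\[
d=a_m,\qquad \cL=\{[c]:c\in\Gamma,\ |c|\le d\}.
\]
The image of $W_d\subset K_0$ in $\Sk(M)$ is $\cN$.

Now fix $\zeta$ and $\Lambda\in\{\Z[\zeta],\C\}$, and let a subscript $\Lambda$ denote tensoring over $R$ with $\Lambda$. Assume that each $\alpha_j$ has a monic relation $z_j$ over $\Lambda$, of degree $n_j$. In Steps 2--4 we prove that
\begin{equation}\label{eq:goal}
(W_\Lambda)_d\longrightarrow H_0(K_\Lambda)\quad\text{is onto.}
\end{equation}
For $J\subset\{1,\dots,m\}$ put $z_J=\prod_{j\in J}z_j$. These elements are central, so they act on $K_\Lambda$ by commuting chain maps.

\medskip\noindent{\it Step 2: if $J\ne\emptyset$, then $K_\Lambda[z_J^{-1}]$ is exact.}
Let $\Phi$ be the minimal polynomial of $\zeta$. The $G_i$ are free over $R$. So the homology of $G_\zeta=G/\Phi G$ consists of $U/\Phi U$ in degree $0$ and $U[\Phi]=\{u\in U:\Phi u=0\}$ in degree $1$.

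Let $w\in I_C$, and let $\tilde w\in\cD$ be a lift. Then $\tilde wU\subset\Phi U$, so $\tilde w^kU\subset\Phi^kU$ for all $k$. The elements of $U$ that are killed by a power of $\Phi$ form a $\cD$-submodule $U'$. It is finitely generated, so $\Phi^kU'=0$ for some $k$. For this $k$,
\[
\tilde w^k\,U[\Phi]\subset U'\cap\Phi^kU=\Phi^kU'=0.
\]
Thus $w$ acts nilpotently on the homology of $G_\zeta$. Since $\Lambda$ is flat over $\Z[\zeta]$ and the elements of $I_C$ commute, every element of $\Lambda I_C$ acts nilpotently on the homology of $G_\Lambda$.

Write $z_j=w'+w$ with $w'\in\Lambda I_H$ and $w\in\Lambda I_C$. As $w'$ kills $W_\Lambda$, the elements $z_j$ and $w$ act on $K_\Lambda$ in the same way. Hence
\[
K_\Lambda[z_j^{-1}]=W_\Lambda\otimes_{\cD_\Lambda}G_\Lambda[w^{-1}].
\]
The complex $G_\Lambda[w^{-1}]$ is exact, is concentrated in non-negative degrees, and consists of free $\cD_\Lambda[w^{-1}]$-modules. It is therefore contractible, and $K_\Lambda[z_j^{-1}]$ is exact. Inverting further central elements preserves exactness.

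\medskip\noindent{\it Step 3: the \v Cech complex of $W_\Lambda$.}
Let $\check C$ be the \v Cech complex
\[
W_\Lambda\longrightarrow\bigoplus_{|J|=1}W_\Lambda[z_J^{-1}]\longrightarrow\bigoplus_{|J|=2}W_\Lambda[z_J^{-1}]\longrightarrow\cdots\longrightarrow W_\Lambda[(z_1\cdots z_m)^{-1}],
\]
placed in cohomological degrees $0,\dots,m$. The element $z_J$ raises the filtration of $W_\Lambda$ by at most $\delta_J=\sum_{j\in J}n_j|\alpha_j|$. Filter the localisations by
\[
W_\Lambda[z_J^{-1}]_s=\bigcup_{k\ge0}z_J^{-k}\,(W_\Lambda)_{s+k\delta_J}.
\]
This defines an exhaustive, increasing filtration of $\check C$ by subcomplexes $\check C_s$, $s\in\Z$, with $\check C^0_s=(W_\Lambda)_s$. We claim that
\begin{equation}\label{eq:cech}
\check C/\check C_s\quad\text{is exact for every }s\ge0.
\end{equation}

The associated graded module of $W_\Lambda$ is $\bigoplus_{c\in\Gamma}[c]\otimes\cB_\Lambda$. Since $z_j$ is monic, Lemma \ref{lem:filtration}(2) shows that it induces the map
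\[
[c]\otimes b\longmapsto\zeta^{k}\,[c+n_j\alpha_j]\otimes b,
\]
where $k$ depends on $c$ and $j$. Passing to the associated graded module commutes with direct limits. So the associated graded module of $W_\Lambda[z_J^{-1}]$ is graded by $\mathbb L$, and its component of degree $c$ is a copy of $\cB_\Lambda$ if $c\in\Gamma_J$ and is zero otherwise.

Each non-zero component maps isomorphically to the component of the same degree for $J=\{1,\dots,m\}$. Using these maps as identifications, we obtain
\[
\check C_s/\check C_{s-1}\cong\bigoplus_{c\in\mathbb L,\ |c|=s}C(c)\otimes_\Z\cB_\Lambda.
\]
The complexes $C(c)$ do not depend on the degrees $n_j$. By Lemma \ref{lem:toric}, and because $\cB_\Lambda$ is flat over $\Z$, the right hand side is exact for $s>0$. Hence $\check C_{s'}/\check C_s$ is exact whenever $s'\ge s\ge0$. Taking the union over $s'$ gives \eqref{eq:cech}.

\medskip\noindent{\it Step 4: the double complex.}
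Apply the \v Cech construction to every term of $K_\Lambda$. The resulting double complex has $(\check C^{q})^{k_i}$ in position $(i,q)$, where $i\ge0$ and $0\le q\le m$. Let $\mathbb T$ be its total complex, with position $(i,q)$ in homological degree $i-q$.

The terms with $q\ge1$ form a subcomplex of $\mathbb T$, and the quotient is $K_\Lambda$. This subcomplex has a finite filtration whose quotients are sums of complexes $K_\Lambda[z_J^{-1}]$ with $J\neq\emptyset$. By Step 2 it is exact. Therefore the projection to $q=0$ induces an isomorphism
\[
H_0(\mathbb T)\cong H_0(K_\Lambda).
\]

Let $\mathbb T'\subset\mathbb T$ have $(\check C^q_{d-a_i})^{k_i}$ in position $(i,q)$. It is a subcomplex, by the choice of the $a_i$ and the centrality of the $z_j$. In $\mathbb T/\mathbb T'$, the terms with $i\le m$ form a subcomplex. It has a finite filtration with quotients $(\check C/\check C_{d-a_i})^{k_i}$, $i\le m$. These are exact by \eqref{eq:cech}, since $d-a_i\ge0$. The remaining terms have $i>m\ge q$, so they lie in positive homological degrees. It follows that $H_0(\mathbb T/\mathbb T')=0$.

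Thus every class in $H_0(K_\Lambda)$ is the projection of a cycle of $\mathbb T'$ of degree $0$. The projection of such a cycle is its component in position $(0,0)$, which lies in $(W_\Lambda)_d$. This proves \eqref{eq:goal}.

\medskip\noindent{\it Step 5: conclusion.}
The module $H_0(K_\Lambda)=H_0(K)\otimes_R\Lambda$ surjects onto $\Sk(M;\Lambda,\zeta)$. Part (2) now follows from \eqref{eq:goal} and Proposition \ref{prop:monic}(2).

Under the hypothesis of part (1), Proposition \ref{prop:monic}(1) allows us to take $\Lambda=\Z[\zeta]=R/(\Phi_n)$ for every $n$. So $\Sk(M)=\cN+\Phi_n\Sk(M)$ for every $n$. In other words, each $\Phi_n$ acts surjectively on $\Sk(M)/\cN$. The same is then true of every cyclotomic product.
\end{proof}

\begin{remark}
With $P=\partial M$, part (1) applies to every compact manifold without closed essential surfaces. If $M$ is a knot exterior of this kind and $\mu\subset\partial M$ is not a boundary slope, we may instead take $P$ to be an annulus around $\mu$. The links in $\cL$ then generate each $\Sk(M)/f\Sk(M)$ over the commutative ring $\Z[A^{\pm1}][\mu]$.

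The hypothesis of part (2) is also necessary, as one sees by taking $\zeta=-1$.
\end{remark}

\section{Consequences for Closed Manifolds}

Put $f_n=(1-A)(1-A^2)\cdots(1-A^n)$. The {\bf Habiro ring} is $\widehat R=\varprojlim R/(f_n)$ \cite{Hab}. The first corollary completes the proof of Theorem \ref{thm:intro}.

\begin{corollary}\label{cor:habiro}
Let $M$ be closed and non-Haken, and let $\cL$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item $\cL$ generates $\varprojlim\Sk(M)/f_n\Sk(M)$ over $\widehat R$.
\item $\cL$ generates $\Sk(M;\Lambda,A)$ for every commutative ring $\Lambda$ and every $A\in\Lambda$ of finite multiplicative order.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\pi:R^{\cL}\to\Sk(M)$ be the natural map. An element of the inverse limit is represented by a sequence $x_n\in\Sk(M)$, $n\ge0$, with $x_{n+1}-x_n\in f_n\Sk(M)$, where $f_0=1$. Start with $y_0=0$, and suppose that $\pi(y_n)\equiv x_n$ modulo $f_n$. Write $x_{n+1}-\pi(y_n)=f_nu$. By Theorem \ref{thm:main}(1), $u\equiv\pi(y')$ modulo $1-A^{n+1}$ for some $y'$. Then $y_{n+1}=y_n+f_ny'$ satisfies $\pi(y_{n+1})\equiv x_{n+1}$ modulo $f_{n+1}$. The $y_n$ converge in $\widehat R^{\cL}$, which proves (1). Part (2) is the case $f=A^n-1$ of Theorem \ref{thm:main}(1).
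\end{proof}

Thus any invariant of links in $M$ that obeys the Kauffman bracket relations at a root of unity is determined by its values on $\cL$. This applies to the Witten--Reshetikhin--Turaev invariants of pairs $(M,L)$ at every level.

Next we identify what separates Theorem \ref{thm:intro} from Conjecture \ref{conj:DKS}. Call an $R$-module $D$ {\bf cyclotomically divisible} if $\Phi_nD=D$ for every $n$.

\begin{corollary}\label{cor:equiv}
For a closed non-Haken manifold $M$, the following are equivalent.
\begin{enumerate}
\item $\Sk(M)$ is finitely generated over $R$.
\item $\Sk(M)$ is a direct sum of modules, each of which is finitely generated or is killed by a cyclotomic product.
\item $\Sk(M)_{\mathfrak m}$ is finitely generated over $R_{\mathfrak m}$ for every maximal ideal $\mathfrak m$ of $R$.
\item $\Sk(M)$ has no non-zero cyclotomically divisible quotient.
\end{enumerate}
\end{corollary}

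\begin{proof}
Every maximal ideal of $R$ has a finite residue field, so it contains some $\Phi_n$. By Nakayama's lemma, a cyclotomically divisible module whose localisations at all maximal ideals are finitely generated is zero. This shows that (1) implies (4). Clearly (1) also implies (2) and (3).

By Theorem \ref{thm:main}(1), $\Sk(M)/\cN$ is cyclotomically divisible. So either of (3) and (4) gives $\Sk(M)=\cN$, and hence (1).

Finally, assume (2). The submodule $\cN$ lies in the sum of finitely many summands. Each other summand is a quotient of $\Sk(M)/\cN$, so it is cyclotomically divisible, and therefore zero. A summand that is killed by a cyclotomic product $f$ is a quotient of $\Sk(M)/f\Sk(M)$, so it is finitely generated. This gives (1).
\end{proof}

March\'e's conjecture \cite{DW} asserts that $\Sk(M)$ is the direct sum of a free module of finite rank and of finitely generated $(A^k-A^{-k})$-torsion modules, one for each $k\geq1$. It fails for $\mathbb RP^3\#\mathbb RP^3$ \cite{Bak}. By Corollary \ref{cor:equiv}, every non-Haken manifold for which it holds satisfies Conjecture \ref{conj:DKS}.

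Lastly, the generic skein module bounds the skein modules at roots of unity.

\begin{corollary}
If $M$ is closed and non-Haken, then
\[
\dim_\C\Sk(M;\C,\zeta)\le\dim_{\Q(A)}\Sk(M;\Q(A),A)
\]
for all but finitely many roots of unity $\zeta$. If $M$ is any closed manifold with $X(M)$ finite, the inequality holds for all but finitely many $\zeta$ of order not divisible by $4$.
\end{corollary}

\begin{proof}
The module $\cN\otimes_\Z\Q$ is finitely generated over the principal ideal domain $\Q[A^{\pm1}]$, and its rank is at most $\dim_{\Q(A)}\Sk(M;\Q(A),A)$. For all but finitely many $\zeta$, its fibre at $A=\zeta$ has dimension equal to this rank. By Theorem \ref{thm:main}, the fibre surjects onto $\Sk(M;\C,\zeta)$.
\end{proof}

When $\zeta$ has twice odd order, the left hand side is at least $|X(M)|$ by \cite[Theorem 2.1]{DKS1}. So the lower bound $|X(M)|\le\dim_{\Q(A)}\Sk(M;\Q(A),A)$ of \cite{DKS1} holds whenever $X(M)$ is finite, without the tameness hypothesis used there.

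\section{Future Directions}

By Corollary \ref{cor:equiv}, Conjecture \ref{conj:DKS} is equivalent to the following statement, which we have not proved.

\begin{conjecture}
The skein module of a closed non-Haken manifold has no non-zero cyclotomically divisible quotient.
\end{conjecture}

The conclusion of Theorem \ref{thm:intro} cannot imply this formally, since the $R$-module $\Q(A)$ satisfies it with the empty set of generators. Our monic relations exist only modulo $\Phi_n$. When they are lifted to $R$, they may acquire multiples of $\Phi_n$ of higher filtration degree, and these terms would have to be controlled.

A second problem is to make $\cL$ explicit. The number $d$ in the proof of Theorem \ref{thm:main} depends only on the Heegaard splitting and on the first $m$ maps in a free resolution of the skein module of the compression body. An explicit resolution would bound $d$ in terms of a Heegaard diagram, and would give a counterpart at roots of unity to the dimension bounds of \cite{Bel}.

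\end{document}
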